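\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}

\title{The range of power cancellation in a pretentious class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{prop}{section}
\numberwithin{lemma}{section}

\begin{document}

\begin{abstract}
Jung and Lemke Oliver showed that $\beta$-pretentiousness preserves power cancellation down to $x^{(1+\beta)/2}$, provided that the exponent exceeds $3/4$ or the functions are completely multiplicative. We remove this proviso and find the sharp bound. We then determine how much cancellation can be gained. For $\beta\leq 19/40$, the growth exponents of the functions that are $\beta$-pretentious to a generic one fill out the interval from $(1-\beta)/2$ to $(1+\beta)/2$. On Cram\'er's conjecture, this holds for all $\beta<1$. The construction also gives, unconditionally, a completely multiplicative function with values $\pm1$ and partial sums $O(x^{21/80+\epsilon})$ which pretends to be no twisted character. This answers a question of Jung and Lemke Oliver in the negative.
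\end{abstract}

\maketitle

\section{Introduction and statement of results}

The pretentious approach of Granville and Soundararajan \cite{GS} studies a multiplicative function by comparing it with others that take nearby values at the primes. Let $\mathcal{M}$ be the set of multiplicative functions of modulus at most $1$, and let $\mathcal{U}$ be the set of completely multiplicative functions of modulus exactly $1$. The model result is Hal\'asz's theorem \cite{Halasz}, by which the sums
\[S_f(x):=\sum_{n\leq x}f(n)\]
of any $f\in\mathcal{M}$ are $o(x)$ unless $f$ is close to some $n^{it}$. To bring power savings within reach, Jung and Lemke Oliver \cite{JLO} introduced
\[\mathbb{D}_\beta(f,g)^2:=\sum_p\frac{1-\Re(f(p)\bar g(p))}{p^\beta}\qquad(0<\beta\leq1),\]
and called $f$ and $g$ \emph{$\beta$-pretentious} when this is finite. We call $f$ \emph{non-pretentious} if $\mathbb{D}_1(f,\chi(n)n^{it})=\infty$ for every Dirichlet character $\chi$ and every real $t$. Their work was motivated by the following problem.

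\begin{question}[{\cite[Question 1]{JLO}}]\label{q}
Let $f\in\mathcal{M}$ be completely multiplicative, with $\sum_{n\leq x}|f(n)|^2\gg x$. Does a bound $S_f(x)\ll x^{1/2-\delta}$ with $\delta>0$ force $f$ to be $1$-pretentious to some $\chi(n)n^{it}$?
\end{question}

Suppose that $f,g\in\mathcal{M}$ are $\beta$-pretentious and that $S_f(x)\ll x^\alpha$, and define $h$ by $g=f*h$. The main theorem of \cite{JLO} asserts that $S_g(x)\ll x^s$ for $s\geq\max(\alpha,(1+\beta)/2)$, in either of two situations. In the first, $f$ and $g$ are completely multiplicative. In the second, $s>3/4$ and $\sum_k|h(p^k)|^2p^{-k(2s-1)}$ converges for each $p\leq4^{1/(2s-1)}$. We begin with a sharp form of this theorem, valid in the whole range.

\begin{theorem}\label{thm:sharp}
Let $f,g\in\mathcal{M}$ be $\beta$-pretentious, let $S_f(x)\ll x^\alpha$, and put $\sigma=(1+\beta)/2$. Suppose that $h(p^k)\ll p^{k\lambda}$ for $p=2,3$ and some $\lambda<\max(\alpha,\sigma)$. Then
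\begin{equation}\label{eq:three}
S_g(x)=\begin{cases}
O(x^\alpha)&\text{if }\alpha>\sigma,\\
O\big(x^\sigma\exp(o(\sqrt{\log\log x}))\big)&\text{if }\alpha=\sigma,\\
o\big(x^\sigma/\sqrt{\log x}\big)&\text{if }\alpha<\sigma.
\end{cases}
\end{equation}
For each $\beta<1$ this is optimal, even within $\mathcal{U}$, in the following sense. In the second case no smaller power of $\log\log x$ suffices, and in the third the factor $o(1)$ cannot be replaced by any fixed function tending to $0$.
\end{theorem}

\noindent\emph{Two remarks:}
\begin{enumerate}
\item The condition at $2$ and $3$ holds with $\lambda=1/2$ in both situations of \cite{JLO} (with $s\leq1$). The pair $f(n)=(-1)^{n+1}$, $g=\mathbf{1}$ given there shows that some such condition is needed.
\item The optimality statement shows that the borderline case $s=\alpha=(1+\beta)/2$ has to be excluded from \cite[Theorem 1.1]{JLO}.
\end{enumerate}

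Theorem \ref{thm:sharp} says how much cancellation can be lost in passing from $f$ to $g$. For a complete picture, one must also know how much can be gained. Put
\[\kappa(g):=\inf\{a:S_g(x)\ll x^a\},\qquad \mathcal{K}_\beta(f):=\{\kappa(g):g\in\mathcal{M},\ \mathbb{D}_\beta(f,g)<\infty\}.\]
Let $X\in\mathcal{U}$ be the Steinhaus random function, whose values $X(p)$ are independent and uniform on the unit circle. It is classical that $\kappa(X)=1/2$ almost surely (compare \cite{Wintner}).

Call $\theta\in(0,1)$ \emph{admissible} if $\pi(x+x^\theta)-\pi(x)\geq x^\theta(\log x)^{-C}$ for some $C$ and all large $x$. Any larger exponent below $1$ is then admissible too. Baker, Harman and Pintz \cite{BHP} proved that $\pi(x+x^{21/40})-\pi(x)\gg x^{21/40}/\log x$, so $21/40$ is admissible. Cram\'er's conjecture $p_{n+1}-p_n\ll\log^2p_n$ implies that every $\theta$ is. Our main result is the following.

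\begin{theorem}\label{thm:range}
Let $0<\beta\leq19/40$, or more generally let $1-\beta$ be admissible. Then almost surely
\[\Big(\frac{1-\beta}2,\frac{1+\beta}2\Big]\subseteq\mathcal{K}_\beta(X)\subseteq\Big[\frac{1-\beta}2,\frac{1+\beta}2\Big],\]
and each exponent on the left is attained in $\mathcal{U}$. The second inclusion holds almost surely for every $\beta\in(0,1)$.
\end{theorem}

The substance of this is the existence of functions with small exponent. We show that partial sums can in fact be prescribed.

\begin{theorem}\label{thm:prescribe}
Let $\theta$ be admissible, let $0<\gamma<\theta/2$, and let $\epsilon>0$. Let $\Theta:[1,\infty)\to\mathbb{C}$ be continuously differentiable, with $\Theta'(x)\ll x^{-\gamma}$. Almost surely, there is a non-pretentious $g\in\mathcal{U}$ with $g(p)=X(p)+O(p^{-\gamma+\epsilon})$ and
\begin{equation}\label{eq:target}
S_g(x)=\Theta(x)+O(x^{\theta-\gamma+\epsilon}).
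\end{equation}
\end{theorem}

With an additional argument, we obtain real-valued examples.

\begin{theorem}\label{thm:signs}
Suppose in addition that $\gamma>1/4$ and that $\Theta$ is real. Then \eqref{eq:target} holds for some non-pretentious completely multiplicative $g:\mathbb{N}\to\{\pm1\}$. In particular, for every $\epsilon>0$ there is such a function with
\[S_g(x)\ll x^{21/80+\epsilon},\]
and the answer to Question \ref{q} is no.
\end{theorem}

\noindent\emph{Three remarks:}
\begin{enumerate}
\item On Cram\'er's conjecture, Theorem \ref{thm:range} holds for all $\beta<1$, and for each $\epsilon>0$ some non-pretentious $g\in\mathcal{U}$ has $S_g(x)\ll x^\epsilon$. We have not proved these two statements unconditionally, and we do not decide whether the endpoint $(1-\beta)/2$ is attained. A preprint of Li \cite{Li}, which we do not use, lowers the exponent of \cite{BHP} to $0.52$.
\item Earlier evidence favored a positive answer to Question \ref{q}. Lemke Oliver \cite{LO} obtained one for functions dictated by Artin symbols, and bounded partial sums impose strong rigidity \cite{Tao,KMPT}. The examples with small partial sums in \cite{BCC,Aymone} are modified characters. For $X$ itself, Harper \cite{Harper} showed that $\E|S_X(x)|\asymp\sqrt x/(\log\log x)^{1/4}$.
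\item The closest constructions that we know are those of Seip \cite{Seip}, Bochkov and Romanov \cite{BR}, and Andersson \cite{Andersson}. They use primes in short intervals to prescribe the zeros and poles of the continuation of $L(s,g):=\sum g(n)n^{-s}$. This requires control of sums over primes, which, unlike $S_g(x)$, are linear in the $g(p)$. Klurman, Munsch and Sun \cite{KMS} make logarithmic sums very small along a sequence of scales.
\end{enumerate}

To build $g$, we cancel its sum over each short interval by slightly biasing the primes in the next. The difficulty is that the biases depend on the random values whose cancellation is needed to keep them small. However, the biases are polynomials in those values, so their exponent of growth is plurisubharmonic. This lets us remove the dependence at a summable cost. The argument is in the spirit of decoupling \cite{dlPG} and of the theory of Hardy martingales \cite{Garling}.

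Section \ref{sec:beta} proves Theorems \ref{thm:sharp} and \ref{thm:range}, taking examples from Theorem \ref{thm:prescribe}. Section \ref{sec:construct}, which is independent of it, proves Theorems \ref{thm:prescribe} and \ref{thm:signs}.

\section{Losing and gaining cancellation: Theorems \ref{thm:sharp} and \ref{thm:range}}\label{sec:beta}

Throughout this section $\sigma=(1+\beta)/2$. If $f,g\in\mathcal{M}$ are $\beta$-pretentious and $g=f*h$, then $\sum_p|h(p)|^2p^{-\beta}$ converges, because $|h(p)|^2\leq2-2\Re(f(p)\bar g(p))$.

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $h_1$ and $h_2$ be the restrictions of $|h|$ to the squarefree and to the powerful numbers. Since $|h|\leq h_1*h_2$, we have
\begin{equation}\label{eq:conv}
S_g(x)\ll\sum_{d\leq x}h_2(d)A(x/d),\qquad\text{where}\quad A(x):=\sum_{n\leq x}h_1(n)(x/n)^\alpha.
\end{equation}

\begin{prop}\label{prop:A}
The function $A(x)$ satisfies the bounds in \eqref{eq:three}.
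\end{prop}

\begin{proof}
We have $A(x)\leq x^\alpha\exp(\sum_{p\leq x}|h(p)|p^{-\alpha})$. By Cauchy--Schwarz, the sum over $p$ is bounded if $\alpha>\sigma$. If $\alpha=\sigma$, applying Cauchy--Schwarz to its tail shows that it is $o(\sqrt{\log\log x})$.

Now let $\alpha<\sigma$, and set
\[a_i:=\sum_{2^i\leq n<2^{i+1}}\frac{h_1(n)}{n^\sigma},\qquad c_i:=\sum_{2^i\leq p<2^{i+1}}\frac{h_1(p)\sqrt{\log p}}{p^\sigma}.\]
The series $\sum h_1(n)^2n^{-\beta}$ converges, so both sequences are in $\ell^2$, by Cauchy--Schwarz and Chebyshev's bound. Their convolution therefore tends to $0$. The identity $h_1(n)\log n=\sum_{p\mid n}h_1(p)h_1(n/p)\log p$ gives
\[ia_i\ll\sqrt i\sum_{k+l\in\{i-1,i\}}c_ka_l=o(\sqrt i).\]
Hence $A(x)\ll x^\sigma\sum_{2^i\leq x}a_i(2^i/x)^{\sigma-\alpha}=o(x^\sigma/\sqrt{\log x})$.
\end{proof}

Fix $\lambda'$ with $\max(\lambda,1/2)<\lambda'<\max(\alpha,\sigma)$. Induction on $k$ gives $|h(p^k)|\leq2^k$, and $2<5^{\lambda'}$. With the hypothesis at $2$ and $3$, this shows that $\sum h_2(d)d^{-\lambda'}$ converges. The first two cases of \eqref{eq:three} now follow from \eqref{eq:conv}. In the third, $A(x/d)x^{-\sigma}\sqrt{\log x}$ tends to $0$ for each $d$ and is $O(d^{-\sigma}\sqrt{\log2d})$, so dominated convergence applies.

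We turn to optimality, for which we use two lemmas.

\begin{lemma}\label{lem:rotate}
Let $f\in\mathcal{U}$, let $x_1\geq4$ and $x_{k+1}\geq2x_k$, and let $0<\phi_k\leq1$. There is a $g\in\mathcal{U}$, with $g(p)=f(p)e^{\pm i\phi_k}$ for $x_k/2<p\leq x_k$ and $g(p)=f(p)$ at all other primes, such that
\[|S_g(x_k)|\gg\frac{\phi_kx_k}{\log x_k}\quad\text{for all }k,\qquad\mathbb{D}_\beta(f,g)^2\ll\sum_k\frac{\phi_k^2x_k^{1-\beta}}{\log x_k}.\]
\end{lemma}

\begin{proof}
We treat each $k$ in turn. Using the signs of either the real or the imaginary parts, choose $s_p=\pm1$ so that $|\sum_{x_k/2<p\leq x_k}s_pf(p)|\gg x_k/\log x_k$. The two choices $g(p)=f(p)e^{is_p\phi_k}$ and $g(p)=f(p)e^{-is_p\phi_k}$ give values of $S_g(x_k)$ that differ by $2i\sin\phi_k\sum s_pf(p)$, so one of them works. The second bound is immediate.
\end{proof}

Let $\beta<1$, and let $\psi(x)>0$ tend to $0$. Take any $f\in\mathcal{U}$ with $\kappa(f)<\sigma$, take large $x_k$ with $\sum\psi(x_k)<\infty$, and put $\phi_k=x_k^{\sigma-1}\sqrt{\psi(x_k)\log x_k}$. Then $g$ is $\beta$-pretentious to $f$, but $S_g(x)$ is not $O(\psi(x)x^\sigma/\sqrt{\log x})$. This settles the third case, and the next lemma settles the second.

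\begin{lemma}
Let $\beta<1$ and $0<c<1/2$. There are $\beta$-pretentious $f,g\in\mathcal{U}$ such that $S_f(x)\sim x^\sigma$, while $S_g(x)$ is not $O(x^\sigma\exp((\log\log x)^c))$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:prescribe} with $\gamma=1-\sigma$, $\Theta(x)=x^\sigma$, an admissible $\theta>2\gamma$, and a small $\epsilon$. We obtain $f\in\mathcal{U}$ with $S_f(x)\sim x^\sigma$. The series $\sum_p((\Im f(p))^2-\frac12)/p$ converges, since this holds almost surely for $X$.

Fix $c<c'<1/2$, and let $g(p)=f(p)e^{i\phi_p}$, where $\phi_p=0$ for $p<17$ and
\[\phi_p=-p^{\sigma-1}(\log\log p)^{c'-1}\Im f(p)\]
otherwise. Then $\sum\phi_p^2p^{-\beta}<\infty$, and $L(s,h)$ converges absolutely for $s>\sigma$. At $s=\sigma+1/\log y$, with $y$ large, partial summation gives $|L(s,f)|\gg\log y$ and
\[\log|L(s,h)|=\sum_{p\geq17}\frac{(\Im f(p))^2(\log\log p)^{c'-1}}{p^{1+1/\log y}}+O(1)\gg(\log\log y)^{c'}.\]
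If $S_g(x)$ satisfied the stated bound, then $L(s,g)=s\int_1^\infty S_g(x)x^{-s-1}dx$ would be $O(\log y\cdot\exp((\log\log y)^c))$. This contradicts $L(s,g)=L(s,f)L(s,h)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}

If $g\in\mathcal{M}$ and $g=X*h$, then $h(p^k)=g(p^k)-X(p)g(p^{k-1})$ has modulus at most $2$. Theorem \ref{thm:sharp} thus bounds $\mathcal{K}_\beta(X)$ above by $\sigma$. The lower bound is as follows.

\begin{prop}
Let $0<\beta<1$. Almost surely, every $g\in\mathcal{M}$ that is $\beta$-pretentious to $X$ has $\kappa(g)\geq(1-\beta)/2$.
\end{prop}

\begin{proof}
Fix a small $\epsilon>0$, let $N$ be a large power of $2$, and put $H=\lfloor N^{1-\beta-2\epsilon}\rfloor$. For $x\in\mathbb{Z}$ let $I_x=(x,x+H]\cap(N,2N]$, and put $A_x=\sum_{n\in I_x}g(n)$ and $B_x=\sum_{p\in I_x}X(p)$. Inserting $g=X*h$ gives
\begin{equation}\label{eq:corr}
\sum_xA_x\overline{B_x}=H(\pi(2N)-\pi(N))+\sum_{d\leq2N}h(d)Z_d,
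\end{equation}
where
\[Z_d:=\sum_{\substack{N<md,\,p\leq2N\\m\neq p}}X(m)\overline{X(p)}\max(H-|md-p|,0).\]
Here $p\nmid m$, so the variables $X(m)\overline{X(p)}$ are orthonormal, and $\E|Z_d|^2\ll H^3N/d$.

Let $w$ be multiplicative, with $w(p)=p^\beta$ and $w(p^k)=p^{k\sigma}$ for $k\geq2$. Separating the powerful part of $d$ shows that $\sum_{d\leq2N}w(d)/d\ll N^\beta$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\[\sum_{d\leq2N}w(d)|Z_d|^2\leq H^3N^{1+\beta+\epsilon}\leq H^2N^{2-\epsilon},\qquad\sum_x|B_x|^2\leq HN^{1+\epsilon}\]
for all large $N$. This event does not involve $g$.

For every $g$ in question, $\sum|h(d)|^2/w(d)$ converges. By Cauchy--Schwarz, \eqref{eq:corr} therefore has modulus $\gg HN/\log N$, and so $\sum_x|A_x|^2\gg HN^{1-2\epsilon}$. At most $2N$ terms are nonzero, so some $|A_x|$ is $\gg N^{(1-\beta)/2-2\epsilon}$. Now let $\epsilon\to0$ along a sequence.
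\end{proof}

It remains to attain each $a$ with $(1-\beta)/2<a\leq\sigma$. Apply Theorem \ref{thm:prescribe} with $\Theta=0$ along a sequence of parameters with $1-\beta<2(\gamma-\epsilon)<2\gamma<\theta$ and $\theta\to1-\beta$. Almost surely, this supplies for every such $a$ some $f\in\mathcal{U}$ that is $\beta$-pretentious to $X$ and has $\kappa(f)<a$.

Apply Lemma \ref{lem:rotate} to $f$, with $x_k=\exp(k^2+1)$ and $\phi_k=x_k^{a-1}$. The resulting $g$ has $\kappa(g)\geq a$, and it is $\beta$-pretentious to $f$, hence to $X$. Writing $g=f*h$, we have $|h(p^k)|\leq p^{a-1}$. Thus $\sum|h(n)|n^{-s}$ converges for $s>a$, and $S_g(x)=\sum_dh(d)S_f(x/d)\ll x^s$. Therefore $\kappa(g)=a$, which completes the proof.

\section{Prescribed partial sums: Theorems \ref{thm:prescribe} and \ref{thm:signs}}\label{sec:construct}

Fix $\theta,\gamma,\epsilon,\Theta$ as in Theorem \ref{thm:prescribe}, and fix $0<\delta<\min(\gamma,\theta-2\gamma,\epsilon/5)$. Let $\eta>0$ be sufficiently small in terms of $\gamma$ and $\delta$. Let $Y_0$ be large, and put
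\[Y_j:=Y_0^{(1+\delta)^j},\qquad P_j:=\sqrt{\log Y_j},\qquad r_j:=2+\frac1{j+1}.\]
Implied constants do not depend on $Y_0$ or $j$. When $j$ is understood, we write $Y=Y_j$, $Z=Y_{j+1}$ and $P=P_j$. Note that $Z<Y^2$.

\subsection{The corrections}

We define polynomials $\nu_p$ in complex variables $z=(z_p)$, starting with $\nu_p=0$ for $p\leq Y_0$. Suppose that $\nu_p$ is known for $p\leq Y$. Let $F=F_j$ be completely multiplicative, with $F(p)=z_p+\nu_p$ for $p\leq Y$ and $F(p)=z_p$ for $p>Y$.

Cut $(Y,Z]$ into blocks $B_i=(y_i,y_{i+1}]$, with $y_0=Y$ and $y_i^\theta\leq|B_i|\leq3y_i^\theta$, and let $\pi(B_i)$ count the primes in $B_i$. Put $A(x)=S_F(x)-S_F(Y)$. Let $T$ be continuous and linear on each block, with $T(Y)=0$ and $T(y_{i+1})=A(y_i)$. For $x,y\in[Y,Z]$, set
\[W(x):=\Theta(x)-\Theta(Y)-T(x),\qquad\Phi(y):=\sum_{m<y/Y}\mu(m)F(m)W(y/m),\]
and define
\[\nu_p:=\frac{\Phi(y_{i+1})-\Phi(y_i)}{\pi(B_i)}\qquad(p\in B_i).\]
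Replacing each product $F(m)F(n)$ by $F(mn)$, we obtain $\nu_p=\sum_kc(p,k)F(k)$, with coefficients that do not depend on $z$.

Let $\mathcal{L}_j$ consist of the following linear forms $\Lambda$ in an arithmetic function $G$, each with a label $x_\Lambda\in(Y,Z]$. For each prime $p\in(Y,Z]$, take $p^\gamma\sum_kc(p,k)G(k)$, with label $p$. For each block $B_i$ and each integer $x\in B_i$, take $x^{\gamma-\theta}\sum_{y_i<n\leq x}G(n)$, with label $x$. We measure their size by
\[u_0:=0,\qquad u_{j+1}(z):=\max\Big(u_j(z),\ \max_{\Lambda\in\mathcal{L}_j}\frac{\log|\Lambda(F_j)|}{\log x_\Lambda}\Big).\]
Each $u_j$ is a nonnegative, continuous, plurisubharmonic function of $(z_p)_{p\leq Y_j}$, and
\begin{equation}\label{eq:nu}
|\nu_p(z)|\leq p^{u_j(z)-\gamma}\qquad(p\leq Y_j).
\end{equation}

Finally, a \emph{short average of height $N\geq1$} is a form $\sum_{k\in I}c_kG(k)$, where $I\subseteq[N,2N]$ is an interval of length $H\geq N^\theta$ and $|c_k|\leq\tau(k)N^\gamma/H$. Here $\tau$ is the divisor function.

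\begin{lemma}\label{lem:feedback}
The construction has the following properties.
\begin{enumerate}
\item If $c(p,k)\neq0$, then $k\leq Z$ and all prime factors of $k$ are less than $p$. Thus $\nu_p$ depends only on the $z_{p'}$ with $p'<p$.
\item Each $\Lambda\in\mathcal{L}_j$ is a sum of $(\log Y)^{O(1)}$ short averages of height at most $x_\Lambda$.
\item If $u_{j+1}(z)\leq\delta$ and $|F_j(p)|\leq1$ for $p\leq Y$, then for $Y\leq x\leq Z$,
\[S_{F_{j+1}}(x)-S_{F_{j+1}}(Y)=\Theta(x)-\Theta(Y)+O(Y^{\theta-\gamma+5\delta}).\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in B_i$ we have
\[\nu_p=\frac1{\pi(B_i)}\int_{B_i}\sum_{m<y/Y}\frac{\mu(m)F(m)}m\big(\Theta'(y/m)-T'(y/m)\big)\,dy.\]
Here $T'=0$ on $B_0$, and $T'=|B_l|^{-1}\sum_{n\in B_{l-1}}F(n)$ on $B_l$ for $l\geq1$. The integers that occur satisfy $m<Y$, $n\leq y_i$ and $mn<y$, which proves (1).

For (2), restrict $m$ to a dyadic range $[M,2M)$. The terms with $\Theta'$ give $O(p^{-\gamma})$ times a short average of height $M$. For those with $T'$, put $H=M^{1-\theta}y_i^\theta$, so that $y_i^\theta\leq H\ll y_iY^{\theta-1}$. They involve only $k=mn=y_i+O(H)$, and the coefficient of $F(k)$ is $O(\tau(k)/H)$. They therefore give $O(p^{-\gamma})$ times a short average of height $2y_i/3$. These bounds are uniform in $y$, and $|B_i|/\pi(B_i)\leq(\log Y)^{O(1)}$ since $\theta$ is admissible. This proves (2) for the forms of the first kind. For those of the second kind, take $I=B_i$.

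In (3), the sum of $F$ over any initial segment of a block has modulus at most $Z^{\theta-\gamma+\delta}\leq Y^{\theta-\gamma+2\delta}$. Hence
\[A-T\ll Y^{\theta-\gamma+2\delta},\qquad W'\ll Y^{-\gamma+2\delta},\qquad\Phi'\ll Y^{-\gamma+3\delta}.\]
The sum $\sum_{Y<p\leq y}\nu_p$ equals $\Phi(y)$ at the points $y_i$, so it is $\Phi(y)+O(Y^{\theta-\gamma+4\delta})$ throughout. An integer up to $Z$ has at most one prime factor exceeding $Y$, counted with multiplicity. By M\"obius inversion, therefore,
\begin{align*}
S_{F_{j+1}}(x)-S_{F_{j+1}}(Y)&=A(x)+\sum_{m<x/Y}F(m)\sum_{Y<p\leq x/m}\nu_p\\
&=A(x)+W(x)+O(Y^{\theta-\gamma+5\delta}),
\end{align*}
and (3) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prescribe}}

Let $\E_j$ denote expectation when the $z_p$ are independent, uniform on $|z_p|=1$ for $p\leq P_0$, and uniform on $|z_p|=r_j$ for $p>P_0$. The theorem rests on the following estimate.

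\begin{prop}\label{prop:key}
We have $\E_ju_j\ll(\log Y_0)^{-\eta/10}$, uniformly in $j$.
\end{prop}

We need three lemmas. The first separates two occurrences of the same variable, at the price of a small increase in radius.

\begin{lemma}\label{lem:decouple}
Let $0<r<R$, and let $z$ be uniform on $|z|=r$. There are random variables $z',z''$ such that $z''$ is uniform on $|z''|=R$,
\[|z'|\leq\frac{rR}{R-r},\qquad\E[(z')^k\mid z'']=0\quad(k\geq1),\]
and $\E\Psi(z,z)\leq\E\Psi(z',z'')$ for every continuous plurisubharmonic $\Psi$ on $\mathbb{C}^2$.
\end{lemma}

\begin{proof}
Given $z$, choose $z''$ according to harmonic measure on $|z''|=R$ seen from $z$, and put
\[z':=\frac{R^2z-r^2z''}{R^2-r^2}.\]
The bound on $|z'|$ is clear. For fixed $z$, the expression $\Psi(z',z'')$ is subharmonic in $z''$ and equals $\Psi(z,z)$ at $z''=z$. This gives the last claim.

The joint density of the arguments of $z$ and $z''$ is the Poisson kernel with parameter $r/R$, evaluated at their difference. So $z''$ is uniform, and given $z''$, the law of $z$ is harmonic measure on $|z|=r$ seen from $r^2z''/R^2$. As $(z')^k$ is holomorphic in $z$ and vanishes at that point, its conditional mean is $0$.
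\end{proof}

The second lemma is a version of Bonami's hypercontractive inequality \cite{Bonami}. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

\begin{lemma}\label{lem:moment}
Let $\zeta$ be a random multiplicative function such that the sequences $(\zeta(p^k))_{k\geq1}$ have mean zero and are independent for distinct $p$. Suppose that $|\zeta|\leq\rho$ for a fixed multiplicative function $\rho$. Then for $q\geq2$ and any finite sum,
\[\Big\|\sum_mc_m\zeta(m)\Big\|_q^2\leq\sum_m(8q)^{\Omega(m)}\rho(m)^2|c_m|^2.\]
\end{lemma}

\begin{proof}
If $\E y=0$ and $|y|\leq t$, then $\|1+y\|_q^2\leq1+4qt^2$. Indeed, when $2qt^2\leq1$, this follows from $|1+y|^q\leq\exp(q\Re y+qt^2/2)$ and Hoeffding's bound $\E\exp(q\Re y)\leq\exp(q^2t^2/2)$. Otherwise it follows from $|1+y|\leq1+t$.

Write the sum as $A_0+\sum_{k\geq1}\zeta(p^k)A_k$, where the $A_k$ involve only primes other than $p$. By the above and Cauchy--Schwarz, the square of its conditional $L^q$ norm given those primes is at most $|A_0|^2+4q\sum_k2^k\rho(p^k)^2|A_k|^2$. Now apply Minkowski's inequality in $L^{q/2}$, and induct on the number of primes.
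\end{proof}

The third lemma bounds the resulting sums. Fix an integer $K\geq1$, and for an interval $I$ put
\[V(I):=\sum_\ell\ell^{3\eta}\Big(\sum_{d,b:\ \ell db^2\in I}b^\eta\tau(d)^Kd^{-\gamma}\Big)^2.\]
Here $b$ runs over all positive integers if $\gamma>1/4$, and $b=1$ otherwise. The terms with $b>1$ are needed only for Theorem \ref{thm:signs}.

\begin{lemma}\label{lem:count}
If $N\geq1$, $I\subseteq[N,2N]$ has length $H\geq N^\theta$, and $e\geq1$, then
\[V(I/e)^{1/2}\ll e^{-\gamma-\delta}HN^{-\gamma}(\log3N)^{O(1)}.\]
\end{lemma}

\begin{proof}
We show, with no condition on $H$ or $N$, that
\[V(I)^{1/2}\ll(HN^{-\gamma}+N^{\gamma+\delta})(\log(3+N))^{O(1)}.\]
Applied to $I/e$, this gives the lemma, because $2\gamma+\delta<\theta<1$. We may assume that $N$ is large and, by enlarging $I$, that $H\geq N^{2\gamma+\delta}$. It suffices to treat dyadic ranges $\ell\asymp L$, $d\asymp D$, $b\asymp B$ with $LDB^2\asymp N$.

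Suppose first that $LB\leq N^{\gamma/2}$. Then $d$ runs over an interval of length $\gg N^\gamma$. We use Shiu's bound \cite{Shiu}, that $\sum_{x<d\leq x+y}\tau(d)^K\ll_{K,c}y(\log x)^{2^K-1}$ for $x^c\leq y\leq x$. Up to logarithms, the contribution to $V(I)$ is
\[\ll L^{1+3\eta}\big(B^{1+\eta}D^{-\gamma}H/(LB^2)\big)^2\ll H^2N^{-2\gamma}(LB^2)^{2\gamma-1+3\eta},\]
which is acceptable.

Now let $LB>N^{\gamma/2}$. Our convention on $b$ ensures that $\min(x,B)\ll(xB)^{2\gamma}$ for $x\geq1$. Fixing either $d$ or $b$, we see that for each $\ell$ the number of pairs $(d,b)$ is
\[\ll H/(LB)+\min(D,B)\ll H/(LB)+(DB)^{2\gamma}.\]
Likewise, the number of pairs $(\ell d,b)$ is $\ll H/B+(LDB)^{2\gamma}\ll HB^{-2\gamma}$. By the divisor bound, the contribution is
\[\ll N^{O(\eta)}D^{-2\gamma}\Big(\frac H{LB}+(DB)^{2\gamma}\Big)HB^{-2\gamma}\ll N^{O(\eta)}\big(H^2N^{-2\gamma}(LB)^{2\gamma-1}+H\big).\]
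This is $O(H^2N^{-2\gamma})$ when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take two sets of variables $z',z''$. Let $G$ be completely multiplicative, with $G(p)=z'_p+\nu_p(z'')$ for $p\leq Y$ and $G(p)=z'_p$ for $p>Y$. The function
\[\Psi(z',z''):=\max\Big(u_j(z''),\ \max_{\Lambda\in\mathcal{L}_j}\frac{\log|\Lambda(G)|}{\log x_\Lambda}\Big)\]
is continuous and plurisubharmonic, and $\Psi(z,z)=u_{j+1}(z)$.

Choose the pairs $(z'_p,z''_p)$ independently, as follows. For $p>P$, use Lemma \ref{lem:decouple} with $r=r_{j+1}$ and $R=r_j$, so that $|z'_p|\leq J:=9(j+2)^2$. For $p\leq P$, let $z'_p=z''_p$ have the law used in $\E_j$. Then all of $z''$ has that law. Working one prime at a time, and recalling that circular means of a subharmonic function increase with the radius, we obtain
\[\E_{j+1}u_{j+1}\leq\E\Psi(z',z'').\]

Put $u=u_j(z'')$ and $q=2\lceil(\log Y)^{\eta/10}\rceil$. Since $J\ll(\log\log Y)^2$, we have $qJ^2=o(P^\eta)$. We claim that every short average $\Lambda$ of height $N\leq Z$ satisfies
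\begin{equation}\label{eq:claim}
\big\|(2N)^{-u}\Lambda(G)\big\|_q\leq\exp\big(O((\log Y)^{1-\eta/10})\big).
\end{equation}

To prove this, condition on $z''$. The $G(p)$ remain independent, and those with $p\leq P$ become constant. By \eqref{eq:nu}, we have $|G(p)|\leq p^{u+\eta}$ for all $p$. Write $G(p^k)=G_0(p^k)+\zeta(p^k)$, where $G_0(p^k)$ is the conditional mean, and extend $G_0$ and $\zeta$ multiplicatively. For $p>P$, Lemma \ref{lem:decouple} and \eqref{eq:nu} give
\[|G_0(p^k)|\leq p^{k(u-\gamma)},\qquad|\zeta(p^k)|\leq2p^{k(u+\eta)}.\]
We have $G(n)=\sum G(e)\zeta(m)G_0(d)$, summed over $n=emd$ with $e$ the $P$-smooth part of $n$ and $(m,d)=1$. For each $e$, apply Lemma \ref{lem:moment} to the sum over $m$. Since $(32q)^{\Omega(m)}\tau(m)^2\leq m^\eta$ when all prime factors of $m$ exceed $P$, the conditional $L^q$ norm of $(2N)^{-u}\Lambda(G)$ is at most
\[\frac{N^\gamma}H\sum_{e\ P\text{-smooth}}\tau(e)e^\eta V(I/e)^{1/2}\ll(\log Y)^{O(1)}\prod_{p\leq P}(1-p^{-\gamma})^{-2}\leq\exp(O(P)),\]
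by Lemma \ref{lem:count}. This proves \eqref{eq:claim}.

Now let $\Xi=\max_{\Lambda\in\mathcal{L}_j}(2x_\Lambda)^{-u}|\Lambda(G)|$. Then
\[\Psi(z',z'')\leq\Big(1+\frac1{\log Y}\Big)u+\frac{\log(1+\Xi)}{\log Y}.\]
There are at most $2Z$ forms in $\mathcal{L}_j$. By Lemma \ref{lem:feedback}(2) and \eqref{eq:claim},
\[\E\Xi\leq(2Z)^{1/q}\exp\big(O((\log Y)^{1-\eta/10})\big)=\exp\big(O((\log Y)^{1-\eta/10})\big).\]
Jensen's inequality therefore yields
\begin{equation}\label{eq:recursion}
\E_{j+1}u_{j+1}\leq\Big(1+\frac1{\log Y_j}\Big)\E_ju_j+O\big((\log Y_j)^{-\eta/10}\big).
\end{equation}
As $u_0=0$ and $\log Y_j$ grows geometrically, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prescribe}]
We define $a_p$, $\xi_p$ and $g(p)$ in increasing order of $p$, which Lemma \ref{lem:feedback}(1) permits. Let $a_p=\nu_p(\xi)$ if this has modulus at most $1/2$, and let $a_p=0$ otherwise. Put
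\[g(p):=\frac{X(p)+a_p}{1+\overline{a_p}X(p)},\qquad\xi_p:=g(p)-a_p=\frac{(1-|a_p|^2)X(p)}{1+\overline{a_p}X(p)}.\]
Then $|g(p)|=1$ and $|g(p)-X(p)|\leq4|a_p|$.

Given the values at smaller primes, $\xi_p$ is a holomorphic function of $X(p)$ on the closed unit disc, which vanishes at $0$ and is bounded by $3/2$. By Littlewood's subordination principle, the conditional mean of any subharmonic function of $\xi_p$ is at most its mean over the circle of radius $r_j$. In $\E u_j(\xi)$ we may thus replace the $\xi_p$ with $p>P_0$ by independent variables uniform on that circle, from the largest prime downwards, without decreasing the expectation. Hence $\E u_j(\xi)\leq\E_ju_j$.

Since $u_j$ increases with $j$, Proposition \ref{prop:key} shows that the event $\sup_ju_j(\xi)\leq\delta$ has probability tending to $1$ as $Y_0\to\infty$. On this event, \eqref{eq:nu} gives $a_p=\nu_p(\xi)$ and $|a_p|\leq p^{\delta-\gamma}$ for all $p$. So $g$ agrees on $[1,Y_j]$ with $F_j$, evaluated at $z=\xi$. Summing Lemma \ref{lem:feedback}(3) over $j$ gives \eqref{eq:target}.

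Finally, the $\xi_p$ are bounded martingale differences, so almost surely $\sum_p\xi_p\bar\chi(p)p^{-3/4}$ converges for every $\chi$. On our event $\sum|a_p|/p<\infty$, so $\sum_pg(p)\bar\chi(p)p^{-1-it}$ converges for all $\chi$ and $t$, and $g$ is non-pretentious. Letting $Y_0\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:signs}}

We may assume that $\delta<\gamma-1/4$. We keep the coefficients $c(p,k)$, which are now real, and the forms $\mathcal{L}_j$. The only change in the definition of $\nu_p$, $u_j$ and $G$ is that we extend $F_j$ and $G$ from the primes by the rule
\[F(nb^2)=\prod_{p\mid n}F(p)\qquad(n\text{ squarefree}).\]
If $F(p)=\pm1$ for $p\leq Y$, this agrees on $[1,Z]$ with the completely multiplicative extension. Lemma \ref{lem:feedback}(3) remains valid in that case.

Let $a_p=\nu_p(\xi)$ if this has modulus at most $p^{-1/4}$, and let $a_p=0$ otherwise. Let $g(p)$ be a random sign with conditional mean $a_p$, and put $\xi_p=g(p)-a_p$. By the last two paragraphs of the preceding proof, it is enough to show that
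\begin{equation}\label{eq:goal}
\sup_j\E u_j(\xi)\to0\qquad\text{as }Y_0\to\infty.
\end{equation}
Subordination is no longer available, and we replace it with a comparison to heavy-tailed variables. Let $\varepsilon_a$ denote a random sign with mean $a$.

\begin{lemma}\label{lem:dominate}
For each $p\geq17$ there is a complex random variable $w_p$ with the following properties.
\begin{enumerate}
\item If $|a|\leq p^{-1/4}$, and $v$ is continuous and subharmonic on $\mathbb{C}$ with $0\leq v(z)\ll\log(2+|z|)$, then $\E v(\varepsilon_a-a)\leq\E v(w_p)$.
\item The law of $w_p$ is rotation invariant on the disc $|w|<p^\gamma/2$.
\item We have $\mathbb{P}(|w_p|>s)\ll s^{-2}$ for all $s>0$, and $\E\log^+(|w_p|/(2p^\gamma))\ll p^{-1/2-2\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=p^\gamma$ and $U_a(t)=\E\log|t-(\varepsilon_a-a)|$, and consider the continuous subharmonic function
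\[U(t):=\max\Big(\tfrac12\log(|t|^2+3)-R^{-2},\ \sup_{|a|\leq p^{-1/4}}U_a(t)\Big).\]
Jensen's inequality gives $U_a(t)\leq\frac12\log(|t|^2+1)$, so the first entry is the larger for $|t|\leq R/2$. For $|t|\geq4$ we have
\[U_a(t)=\log|t|-\Re\sum_{k\geq2}\frac{\E(\varepsilon_a-a)^k}{kt^k}.\]
Hence $|U_a(t)-\log|t||\leq|t|^{-2}$, so the second entry is the larger for $|t|\geq2R$. The same expansion gives $U_a(t)-U_0(t)\ll a^2|t|^{-2}+|a||t|^{-3}$.

A subharmonic function of at most logarithmic growth has the representation $v(z)=c+\int\log(|z-t|/(1+|t|))\,d\mu_v(t)$, where its Riesz measure $\mu_v$ is finite and positive \cite[Chapter 4]{HK}. Since $U(t)=\log|t|+O(|t|^{-2})$, the measure $\mu_U$ is the law of a random variable $w_p$, and $U(t)=\E\log|t-w_p|$. Now (1) follows from $\E v(w_p)-\E v(\varepsilon_a-a)=\int(U-U_a)\,d\mu_v$, and (2) holds because $U$ is radial on that disc.

Lastly, $\E\log^+(|w_p|/s)$ is the mean of $U(t)-\log|t|$ over $|t|=s$. This is always at most $3/(2s^2)$, which gives the tail bound. For $s=2R$ it equals the mean of $U-U_0$, which is $O(p^{-1/2}R^{-2})$.
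\end{proof}

Take the $w_p$ independent, letting $w_p$ be a fair sign for $p\leq P_0$. The function $u_j$ has logarithmic growth, so replacing one variable at a time as before gives $\E u_j(\xi)\leq\E u_j(w)$.

Call $p$ \emph{regular} if $p>P_0$ and $|w_p|<p^\gamma/2$. Let $\mathcal{F}$ be the $\sigma$-algebra generated by all the $|w_p|$ and by the $w_p$ at irregular primes. Given $\mathcal{F}$, the regular $w_p$ are independent and uniform on circles. Redefine $\E_j$ by taking $z_p=r_jw_p$ at regular primes and $z_p=w_p$ elsewhere. Put
\[s_p:=\min(|w_p|,2p^\gamma),\qquad u_j^*:=\max\Big(u_j,\ \sup_p\frac{\log^+(|w_p|/(2p^\gamma))}{\log p}\Big).\]
Then $\E u_j(w)\leq\E_ju_j^*$, and $\E_0u_0^*\ll\sum_{p>P_0}p^{-1/2-2\gamma}=o(1)$ because $\gamma>1/4$. So \eqref{eq:goal} will follow from \eqref{eq:recursion} for $u_j^*$.

We repeat the proof of \eqref{eq:recursion}, choosing the pairs $(z'_p,z''_p)$ conditionally on $\mathcal{F}$. We use Lemma \ref{lem:decouple}, scaled by $|w_p|$, at the regular primes $p>P$, and we take $z'_p=z''_p$ elsewhere. Only \eqref{eq:claim}, now with $u=u_j^*(z'')$, needs a new argument.

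For $p>P$, set
\[\rho(p):=\sqrt{8q}\,Js_p,\qquad t(p):=p^{-\gamma}+s_p\mathbf{1}_{s_p\geq p^\gamma/2}.\]
For $p\leq P$, set $\rho(p):=0$ and $t(p):=7p^\gamma$. Extend both multiplicatively to squarefree integers. Note that $|w_p|\leq s_pp^u$. Given $\mathcal{F}$ and $z''$, the mean of $G(p)$ thus has modulus at most $t(p)p^u$, and $G(p)$ differs from it by at most $\rho(p)p^u/\sqrt{8q}$. Applying Lemma \ref{lem:moment} conditionally, and then averaging, we get
\begin{equation}\label{eq:Q}
\big\|(2N)^{-u}\Lambda(G)\big\|_q\leq\frac{N^\gamma}H\big(\E Q^{q/2}\big)^{1/q},
\end{equation}
where
\[Q:=\sum_m\rho(m)^2\Big(\sum_{\substack{d,b:\ mdb^2\in I\\md\text{ squarefree}}}\tau(mdb^2)t(d)\Big)^2.\]

We bound this moment by a device familiar from subgraph counts \cite{JOR}. For a set $E$ of primes, let $Q^E\geq Q$ be the result of replacing $s_p$ by $2p^\gamma$ for $p\in E$. If $n<q/2$, each term in the expansion of $Q^n$ is nonnegative and involves $O(q\log Y)$ primes. It is independent of $Q^E$ when $E$ contains those primes. Induction on $n$ therefore gives
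\[\E Q^{q/2}\leq\big(\max_E\E Q^E\big)^{q/2},\]
where $E$ runs over the sets of $O(q\log Y)$ primes that contain all $p\leq P$.

Fix such a set. We always have $\rho(p)+t(p)\leq7p^{\gamma+\eta}$. Let $e$ be the part of $md$ composed of primes of $E$. By Minkowski's inequality,
\[(\E Q^E)^{1/2}\leq\sum_e\tau(e)7^{\Omega(e)}e^{\gamma+\eta}(\E Q_e)^{1/2},\]
where $e$ runs over squarefree products of primes of $E$, and $Q_e$ is defined like $Q$, but for $I/e$ and with $md$ free of primes of $E$.

For $p\notin E$, Lemma \ref{lem:dominate}(3) gives
\[\E t(p)\ll p^{-\gamma},\qquad\E\big(\rho(p)^2+t(p)^2\big)\ll qJ^2\log p=o(p^{3\eta}).\]
Expand the square in $Q_e$, with variables $d$ and $d'$, and put $\ell=m\gcd(d,d')$. The second estimate handles the primes dividing $\ell$, and the first handles the remaining primes of $dd'$. We find that $\E Q_e\ll V(I/e)$, for a suitable absolute constant $K$. Lemma \ref{lem:count} now yields
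\[\frac{N^\gamma}H(\E Q^E)^{1/2}\ll(\log Y)^{O(1)}\prod_{p\in E}(1+p^{-\delta/2})\leq\exp\big(O((q\log Y)^{1-\delta/2})\big).\]
As $\eta$ is small in terms of $\delta$, this and \eqref{eq:Q} prove \eqref{eq:claim}, and hence \eqref{eq:goal}.

The last assertion of Theorem \ref{thm:signs} follows on taking $\Theta=0$, $\theta=21/40$, and $\gamma$ just below $21/80$.

\end{document}
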